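\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Frames and almost representations]{Frames and Chern classes of almost representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An almost representation $\rho:\Gamma\to U(n)$ of a discrete group defines a vector bundle over a finite subcomplex of $B\Gamma$. Dadarlat and Glebe found the first Chern class of this bundle and, for projective $\rho$, its Chern character. We give a short proof of their theorem, in which both formulas are read off from one explicit frame on a compact part of the universal cover. The proof uses no index theory, no $K$-homology and no perturbation theory of $C^*$-algebras. It works with the fixed defect bound $1/10$ and also determines the integral first Chern class.
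\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a countable discrete group $\G$, a finite set $S\subset\G$ and a number $\delta>0$. By an $(S,\delta)$-representation we mean a map $\rho:\G\to U(n)$ with $\rho(1)=1_n$ and
\[
\|\rho(a)\rho(b)-\rho(ab)\|<\delta,\qquad a,b\in S,
\]
in the operator norm. We call $\rho$ projective if $\rho(a)\rho(b)$ is a scalar multiple of $\rho(ab)$ for all $a,b\in\G$.

Almost representations that are far from representations were found by Kazhdan \cite{Kazhdan} and Voiculescu \cite{Voiculescu}. For $\Z^2$, Exel and Loring \cite{EL} identified a winding number obstruction with a $K$-theoretic one. The link with almost flat bundles is due to Connes, Gromov and Moscovici \cite{CGM}; see \cite{Kubota}, \cite{Willett} for later developments. In particular, given a finite subcomplex $Y\subset B\G$, each sufficiently multiplicative $\rho$ defines a vector bundle $E_\rho^Y$ of rank $n$ over $Y$. Its definition is recalled in Section~\ref{sec:frames}.

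We take for $B\G$ the $\Delta$-complex whose simplices are the bar symbols $[a_1|\dots|a_k]$. As in \cite{DG}, a real simplicial $2$-cocycle on $Y$ is called a local $2$-cocycle, and these form the group $Z^2(\G,\R)_Y$. Our purpose is to give a simple proof of the following result.

\begin{theorem}[Dadarlat--Glebe {\cite[Theorem 1.1]{DG}}]\label{thm:main}
Let $Y$ be a finite subcomplex of $B\G$. One can choose a finite set $S\subset\G$ and $\delta>0$ so that every $(S,\delta)$-representation $\rho:\G\to U(n)$, in any dimension $n$, has a well-defined bundle $E_\rho^Y$ with the following properties.

\textup{(1)} The function
\begin{equation}\label{eq:omega}
\omega(a,b)=\frac1{2\pi i}\Tr\log\big(\rho(a)\rho(b)\rho(ab)^{-1}\big)
\end{equation}
belongs to $Z^2(\G,\R)_Y$, and $c_1(E_\rho^Y)=[\omega]$ in $H^2(Y,\R)$. Furthermore, $\langle[\omega],[c]\rangle\in\Z$ for every $c\in Z_2(Y,\Z)$.

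\textup{(2)} If $\rho$ is also projective, then in $H^{\mathrm{even}}(Y,\R)$
\begin{align*}
c(E_\rho^Y)&=\Big(1+\frac1n c_1(E_\rho^Y)\Big)^n=\Big(1+\frac1n[\omega]\Big)^n,\\
\ch(E_\rho^Y)&=n\,e^{c_1(E_\rho^Y)/n}=n\,e^{[\omega]/n}.
\end{align*}
\end{theorem}

We prove this with $\delta=1/10$ for all $\G$ and $Y$, and with the set $S$ of \eqref{eq:S}. We also obtain a cocycle for the first Chern class in $H^2(Y,\Z)$, torsion included (Theorem~\ref{thm:c1}).

\begin{remark}\label{rem:sign}
The sign in (1) depends on a convention that is left implicit in \cite{DG}. We use the one under which the formula holds as stated there. The bundle of an idempotent matrix function $p$ is its range, and for smooth $p$ its first Chern form is $\frac1{2\pi i}\Tr(p\,dp\,dp)$. In topological terms,
\begin{equation}\label{eq:sign}
c_1(E)=-\eu(\det E),
\end{equation}
where $\eu$ is the Euler class for the complex orientation. It amounts to the same to use the normalization $c_1(E)=\eu(\det E)$ of \cite{MS} and let $p$ act on row vectors, since this dualizes the bundle. With the normalization of \cite{MS} and column vectors, $[\omega]$ must be replaced by $-[\omega]$ throughout Theorem~\ref{thm:main}.
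\end{remark}

In \cite{DG}, part (1) is obtained by pairing with $2$-cycles. That argument passes through Hopf's formula, $K$-homology and the $\ell^1$-assembly map, and rests on two index theorems of Dadarlat \cite{D-index}, \cite{D-two}. Part (2) is proved there in three steps. An approximate \v Cech cocycle is corrected to an exact one. The associated projective bundle is shown to be flat by the perturbation theorem for nuclear $C^*$-algebras of \cite{CSSWW}. Finally, the Chern classes are computed from the rational cohomology of $BPU(n)$.

We replace all of this by Proposition~\ref{prop:frame}. It gives a frame for the pullback of $E_\rho^Y$ to a compact part of the universal cover, which changes under a deck transformation $a$ by a matrix close to $\rho(a)$. Part (1) then comes from one winding number around a triangle. If $\rho$ is projective, the same matrix is \emph{exactly} a scalar multiple of $\rho(a)$, because a spectral idempotent of a matrix is a polynomial in that matrix. So nothing has to be perturbed, and part (2) follows by passing to a tensor power on which scalars act trivially.

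Several ingredients have earlier sources. Frames obtained by compressing block columns appear in the proof of \cite[Proposition 5.1]{DG}, following an idea of Kubota \cite{Kubota}. Computing characteristic classes one simplex at a time is the method of lattice gauge theory \cite{Phillips}, \cite{PS}; see also \cite{SP}. The closest precedent for Section~\ref{sec:one} is the work of Carri\'on and Dadarlat \cite{CD}, who treat surface groups using triangulations, Chern--Weil theory and the de la Harpe--Skandalis determinant. Equation~\eqref{eq:w} is the classical formula for the Chern class of a factor of automorphy \cite[\S2]{Mumford}. The tensor power in Section~\ref{sec:two} is a standard device for projectively flat bundles, whose Chern classes on manifolds are given in \cite[Chapter II, \S3]{Kobayashi}. An absolute defect bound for constructing a bundle also occurs in work of Weinberger, Wu and Yu, as described in \cite[Definition 2.8]{Zhang}.

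None of these results is assumed below. Apart from the formal properties of Chern classes, we use two textbook facts, stated as (A) and (B) in Sections~\ref{sec:one} and~\ref{sec:two}.

\section{Frames associated to almost representations}\label{sec:frames}

Let $q:E\G\to B\G$ be the universal covering, as in \cite[Example 1B.7]{Hatcher}. The simplices of $E\G$ are the ordered tuples $[g_0,\dots,g_k]$ of group elements, and $\G$ acts by left multiplication. We identify the vertices of $E\G$ with the elements of $\G$. The complex $B\G$ has one vertex. Its edge $[a]$ and its triangle $[a|b]$ are the images of $[1,a]$ and $[1,a,ab]$. The coboundary of a $1$-cochain $\theta$ is $\partial\theta(a,b)=\theta(a)+\theta(b)-\theta(ab)$.

Fix a nonempty finite subcomplex $Y\subset B\G$. Choose an open cover $U_1,\dots,U_m$ of $Y$ with continuous sections $\tau_j:U_j\to E\G$ of $q$. Choose also continuous functions $\chi_j\geq0$ on $Y$ with $\supp\chi_j\subset U_j$ and $\sum_j\chi_j^2=1$. The equations $\tau_j=s_{jk}\tau_k$ define a locally constant cocycle $s_{jk}:U_j\cap U_k\to\G$, and $(\chi_j\chi_ks_{jk})_{j,k}$ is the Mishchenko projection.

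\begin{definition}[cf.\ {\cite[Definition 4.1]{DG}}]\label{def:bundle}
For $\rho:\G\to U(n)$ and $y\in Y$, set
\begin{align*}
h(y)&=\big(\chi_j(y)\chi_k(y)\,\rho(s_{jk}(y))\big)_{j,k}\in M_m(M_n(\C)),\\
p(y)&=\frac1{2\pi i}\oint_{|z-1|=1/2}(z-h(y))^{-1}\,dz .
\end{align*}
If the circle misses the spectrum of every $h(y)$, then $p$ is a continuous family of idempotents, and $E_\rho^Y$ is the bundle of their ranges.
\end{definition}

Let $K\subset E\G$ be the union of the sets $\tau_j(\supp\chi_j)$, the vertex $1$, and the closed simplices $[1,a]$ and $[1,a,ab]$ for all edges $[a]$ and triangles $[a|b]$ of $Y$. Then $K$ is compact and $q(K)=Y$. Put
\begin{equation}\label{eq:S}
S=\{g\in\G: gK\cap K\neq\emptyset\},\qquad \delta=\tfrac1{10}.
\end{equation}
The set $S$ is finite, because $K$ lies in a finite subcomplex and $\G$ permutes the cells of $E\G$ freely. From now on $\rho:\G\to U(n)$ is an $(S,\delta)$-representation and $E=E_\rho^Y$.

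\begin{proposition}\label{prop:frame}
The bundle $E$ is well-defined and has rank $n$. There are linear isomorphisms $F(x):\C^n\to E_{q(x)}$, continuous in $x\in K$, for which the matrices
\[
u_a(x)=F(ax)^{-1}F(x)\in GL_n(\C)\qquad(a\in\G,\ \ x\in K,\ \ ax\in K)
\]
have the following properties.

\textup{(a)} $\|u_a(x)-\rho(a)\|\leq1/6$.

\textup{(b)} If $\rho$ is projective, then $u_a(x)$ is a scalar multiple of $\rho(a)$.
\end{proposition}

\begin{proof}
Let $x\in K$ and $y=q(x)$. If $y\in U_j$, define $g_j(x)\in\G$ by $\tau_j(y)=g_j(x)x$. The functions $g_j$ are locally constant, so the block column
\[
v(x)=\big(\chi_j(y)\,\rho(g_j(x))\big)_j:\C^n\to(\C^n)^m
\]
is an isometry that depends continuously on $x$. Suppose that $ax\in K$ as well. Then
\begin{equation}\label{eq:g}
s_{jk}(y)\,g_k(x)=g_j(x),\qquad g_j(ax)\,a=g_j(x),
\end{equation}
and all the group elements in \eqref{eq:g} lie in $S$ when $\chi_j(y),\chi_k(y)>0$. Hence the $(j,k)$ block of $h(y)-v(x)v(x)^*$ has norm at most $\chi_j(y)\chi_k(y)\delta$, and the $j$th block of $v(x)-v(ax)\rho(a)$ has norm at most $\chi_j(y)\delta$. The squared norm of a block matrix is at most the sum of the squared norms of its blocks, so
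\begin{equation}\label{eq:close}
\|h(y)-v(x)v(x)^*\|\leq\delta,\qquad \|v(x)-v(ax)\rho(a)\|\leq\delta .
\end{equation}

On the circle $|z-1|=1/2$, the resolvent of the orthogonal projection $v(x)v(x)^*$ has norm at most $2$. By \eqref{eq:close}, the resolvent of $h(y)$ exists there and has norm at most $2/(1-2\delta)=5/2$. Thus $p(y)$ is defined, and the resolvent identity gives
\begin{equation}\label{eq:p}
\|p(y)-v(x)v(x)^*\|\leq\tfrac12\cdot\tfrac52\cdot\delta\cdot2=\tfrac14 .
\end{equation}
Two idempotents at distance less than $1$ are injective on each other's ranges, so $p(y)$ has rank $n$. Since $q(K)=Y$, this proves the first assertion. Define
\[
F(x)=p(y)v(x).
\]
By \eqref{eq:p}, $\|F(x)-v(x)\|\leq1/4$. Hence $F(x)$ is bounded below by $3/4$ and is an isomorphism onto $E_y$.

(a) We have
\[
F(ax)\big(u_a(x)-\rho(a)\big)=p(y)\big(v(x)-v(ax)\rho(a)\big).
\]
As $\|p(y)\|\leq5/4$, it follows that $\|u_a(x)-\rho(a)\|\leq\frac43\cdot\frac54\cdot\delta=\frac16$.

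(b) Consider the linear space of block columns whose $j$th block is a scalar multiple of the $j$th block of $v(x)$, for each $j$. By projectivity and the first identity in \eqref{eq:g}, it is invariant under left multiplication by $h(y)$. The spectral idempotent $p(y)$ is a polynomial in the matrix $h(y)$, so this space contains $F(x)$. The same reasoning applies at $ax$. Choose $j$ so that the $j$th block of $F(ax)$ is nonzero. By the second identity in \eqref{eq:g}, the $j$th block of the equation $F(ax)u_a(x)=F(x)$ reads
\[
\alpha\,\rho(g)\,u_a(x)=\beta\,\rho(ga),\qquad g=g_j(ax),
\]
with scalars $\alpha\neq0$ and $\beta$. So $u_a(x)$ is a scalar multiple of $\rho(g)^{-1}\rho(ga)$, and hence of $\rho(a)$.
\end{proof}

\begin{remark}
By \eqref{eq:close} and \eqref{eq:p}, $\|p-h\|<1/2$. Any continuous family of projections $p'$ with $\|p'-h\|\leq1/2$ therefore maps $E$ isomorphically onto the range of $p'$. Thus one gets the same bundle if one prefers to perturb $h$ to a self-adjoint projection.
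\end{remark}

\section{Proof of part (1) of Theorem \ref{thm:main}}\label{sec:one}

We use the description of the Euler class as an obstruction; see \cite[Part III]{Steenrod} and \cite[\S12]{MS}.

\smallskip
\noindent\textbf{(A)} \emph{Let $\xi$ be a nowhere vanishing section, over the $1$-skeleton, of a complex line bundle on a finite CW complex. For each $2$-cell, trivialize the pullback of the bundle under the characteristic map, and take the winding number of $\xi$ along the oriented boundary. These integers form a cellular cocycle that represents the Euler class.}
\smallskip

For a matrix $A$ with $\|A-1\|<1$, put $L(A)=\frac1{2\pi i}\Tr\log A$, with $\log$ given by its power series at $1$. The function $L$ is continuous, real on unitaries and invariant under unitary conjugation, and $e^{2\pi iL(A)}=\det A$. Its local additivity is well known.

\begin{lemma}\label{lem:log}
If $\|A_k-1\|\leq1/4$ for $k=1,2,3$, then
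\[
L(A_1A_2A_3)=L(A_1)+L(A_2)+L(A_3).
\]
\end{lemma}

\begin{proof}
Replace $A_k$ by $1+t(A_k-1)$, for $0\leq t\leq1$. The product stays within $(5/4)^3-1<1$ of the identity. The difference of the two sides is continuous in $t$ and vanishes at $t=0$. It is integer-valued because the determinant is multiplicative, so it vanishes at $t=1$.
\end{proof}

\begin{theorem}\label{thm:c1}
Choose $\theta:\G\to\R$ with $\det\rho(a)=e^{2\pi i\theta(a)}$. Then $\omega-\partial\theta$ is an integer-valued $2$-cocycle on $Y$, and it represents $c_1(E)$ in $H^2(Y,\Z)$.
\end{theorem}

\begin{proof}
For $x\in K$, let $D(x)\in\det E_{q(x)}$ be the exterior product of the $n$ columns of $F(x)$. It is nonzero. For $x,ax\in K$, Proposition~\ref{prop:frame}(a) allows us to define
\[
f_a(x)=\theta(a)+L\big(u_a(x)\rho(a)^{-1}\big).
\]
This is continuous in $x$, and $e^{2\pi if_a(x)}=\det u_a(x)$. Therefore
\begin{equation}\label{eq:D}
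D(x)=e^{2\pi if_a(x)}D(ax).
\end{equation}

For an edge $[a]$ of $Y$, let $\gamma_a:[0,1]\to K$ be the characteristic map of $[1,a]$, and set
\[
\xi\big(q(\gamma_a(t))\big)=e^{2\pi i\,tf_a(1)}D(\gamma_a(t)).
\]
By \eqref{eq:D}, the value at both endpoints is $D(1)$. We thus obtain a nowhere vanishing section $\xi$ of $\det E$ over the $1$-skeleton of $Y$, equal to $D(1)$ at the vertex.

Let $[a|b]$ be a triangle of $Y$. The pullback of $\det E$ to $[1,a,ab]$ is trivialized by $D$. The boundary of this simplex consists of $\gamma_a$, then $a\gamma_b$, then $\gamma_{ab}$ run backwards. By \eqref{eq:D}, along the paths $\gamma_a$, $a\gamma_b$ and $\gamma_{ab}$ the ratio $(\xi\circ q)/D$ equals $e^{2\pi i\phi(t)}$, where $\phi(t)$ is, respectively,
\[
tf_a(1),\qquad tf_b(1)+f_a(\gamma_b(t)),\qquad tf_{ab}(1).
\]
The increments of these three functions are $f_a(1)$, $f_b(1)+f_a(b)-f_a(1)$ and $f_{ab}(1)$. So the winding number of $\xi$ around $[a|b]$ is
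\begin{equation}\label{eq:w}
w(a,b)=f_a(b)+f_b(1)-f_{ab}(1).
\end{equation}

By definition $u_{ab}(1)=u_a(b)u_b(1)$. Hence $u_{ab}(1)\rho(ab)^{-1}$ is the product, in this order, of
\[
u_a(b)\rho(a)^{-1},\qquad
\rho(a)\big(u_b(1)\rho(b)^{-1}\big)\rho(a)^{-1},\qquad
\rho(a)\rho(b)\rho(ab)^{-1}.
\]
The first two factors are within $1/6$ of the identity. The third is a unitary within $1/10$ of it, since $a,b\in S$; in particular $\omega(a,b)$ is defined and real. Lemma~\ref{lem:log} gives
\[
f_{ab}(1)-\theta(ab)=\big(f_a(b)-\theta(a)\big)+\big(f_b(1)-\theta(b)\big)+\omega(a,b).
\]
In view of \eqref{eq:w}, this says that $\omega-\partial\theta=-w$. By (A) and \eqref{eq:sign}, $-w$ is an integral cocycle representing $c_1(E)$.
\end{proof}

Part (1) of Theorem~\ref{thm:main} follows. Indeed, $\omega=\partial\theta-w$ is a real cocycle whose class is $c_1(E)$, and $\langle\omega,c\rangle=-\langle w,c\rangle\in\Z$ for every integral $2$-cycle $c$.

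\section{Proof of part (2) of Theorem \ref{thm:main}}\label{sec:two}

The second textbook fact concerns flat bundles.

\smallskip
\noindent\textbf{(B)} \emph{If a complex vector bundle of rank $r$ on a finite CW complex has locally constant transition functions, then its Chern character in real cohomology equals $r$.}
\smallskip

On a manifold such a bundle has a connection with zero curvature, and (B) is immediate from Chern--Weil theory \cite[Appendix C]{MS}. The general case follows by pullback, since a finite CW complex is homotopy equivalent to an open subset of a Euclidean space.

\begin{theorem}\label{thm:ch}
If $\rho$ is projective, then in $H^{\mathrm{even}}(Y,\R)$
\[
\ch(E)=n\,e^{c_1(E)/n}\qquad\text{and}\qquad c(E)=\Big(1+\frac1nc_1(E)\Big)^n.
\]
\end{theorem}

\begin{proof}
The frames $F\circ\tau_j$ trivialize $E$ over the open sets $\{\chi_j>0\}$, which cover $Y$. The transition functions are
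\[
F(\tau_j(y))^{-1}F(\tau_k(y))=u_{s_{jk}(y)}(\tau_k(y)).
\]
By Proposition~\ref{prop:frame}(b), they are scalar multiples of $\rho(s_{jk}(y))$. The homomorphism $u\mapsto(\det u)^{-1}u^{\otimes n}$ on $GL_n(\C)$ is trivial on scalars. Hence $E^{\otimes n}\otimes(\det E)^{-1}$ has the locally constant transition functions $(\det\rho(s_{jk}))^{-1}\rho(s_{jk})^{\otimes n}$. By (B) and the multiplicativity of the Chern character,
\[
\ch(E)^n\,e^{-c_1(E)}=n^n.
\]
So the class $z=\frac1n\ch(E)\,e^{-c_1(E)/n}$ satisfies
\[
(z-1)(1+z+\dots+z^{n-1})=z^n-1=0.
\]
The degree zero component of $z$ is $1$. The second factor is therefore $n$ plus a nilpotent element, and is invertible. Thus $z=1$, which is the first formula.

In particular $k!\,\ch_k(E)=n\,(c_1(E)/n)^k$ for all $k$. Newton's identities now give
\[
\log c(E)=\sum_{k\geq1}(-1)^{k-1}(k-1)!\,\ch_k(E)=n\log\Big(1+\frac1nc_1(E)\Big),
\]
which is the second formula.
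\end{proof}

Substituting $c_1(E)=[\omega]$ from part (1) completes the proof of Theorem~\ref{thm:main}.

\end{document}
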